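\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\uval}{\overline{\mathsf{val}}}
\newcommand{\lval}{\underline{\mathsf{val}}}
\newcommand{\eps}{\varepsilon}

\title{Growth-Rate Games on Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a growth-rate game, two players take turns to perform the transitions of a
timed automaton, which switches a positive linear system between its modes.
Player Min wants the state of the system to grow as slowly as possible, and
player Max wants the opposite. Average-time and average-price games are the
one-dimensional case. We prove that these games are determined and that their
value can be computed to any precision, in every dimension, provided that modes
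which couple different coordinates have a minimum dwell time. No irreducibility
or strict positivity is assumed. Already without clocks, this shows that the
lower spectral radius of a finite set of non-negative rational matrices is
computable, and so is the value of every matrix multiplication game over such
matrices. The solution is a reduction to an average-price game on a finite graph
of elementary size.
\end{abstract}

\section{Introduction}

A real-time controller usually acts on a plant with several interacting
quantities. A drug schedule acts on strains of a virus that mutate into one
another, and a quarantine policy acts on populations that infect one another.
Such plants are commonly modelled as \emph{positive switched
systems}~\cite{BCV15}: a non-negative vector evolves linearly, with coefficients
that depend on the current mode. The times at which the mode may change are
described by a timed automaton~\cite{AD94}, and some changes are made by the
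environment. The designer wants to know the least exponential growth rate that a
controller can guarantee, and in particular whether it is negative. We call the
resulting games \emph{growth-rate games}. For a plant with one coordinate, the
growth rate is the long-run average of a price. With several coordinates, prices
become matrices and no longer commute.

\smallskip\noindent{\bf Related Work.}
Jurdzi\'nski and Trivedi~\cite{JT09} solved average-time games on timed automata
by a reduction to average-price games on finite graphs. This was a special case
of a question of Bouyer et al.~\cite{BBL04} about priced timed automata. The
exact version of that question is undecidable~\cite{BCR14}, even with three
clocks~\cite{GJKT16}, so approximation is the natural goal. For total price
within a time bound, approximation is studied in~\cite{VO26}. All these works
concern scalar prices.

Matrix prices have been studied on finite graphs. If Max plays alone, the growth
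rate is the logarithm of the \emph{joint spectral radius}. It can be
approximated~\cite{Jun09}, but comparing it with a threshold is undecidable, even
for non-negative matrices~\cite{BT00}. If Min plays alone, one obtains the
\emph{lower spectral radius}, which cannot be approximated when negative entries
are allowed~\cite{TB97}. For non-negative matrices, the methods known to us need
further hypotheses to guarantee convergence~\cite{PJB10,GP13}. Asarin et
al.~\cite{ACD16} introduced the two-player \emph{matrix multiplication games} and
solved the case in which rows are chosen independently. Akian, Gaubert and
Marchesini proved that the value exists for non-negative matrices without zero
columns~\cite{AGM24}, and approximated it under a strict positivity
assumption~\cite{AGM25}. Their approximation theorem is the closest earlier
result. In the max-plus semiring, the one-player lower spectral radius is
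approximable by work of Colcombet and Daviaud~\cite{CD13} and of Daviaud, Guillon
and Merlet~\cite{DGM17}.

\smallskip\noindent{\bf Our Contributions.}
We prove that growth-rate games are determined, and we compute their values to
any precision, together with nearly optimal finite-memory strategies for Min. On
finite graphs, non-negativity of the matrices is the only hypothesis
(Theorem~\ref{thm:finite}). By the negative results just quoted, non-negativity
cannot be dropped and approximation cannot be replaced by exact comparison. On
timed automata we also assume a minimum dwell time in locations with non-diagonal
flows (Theorem~\ref{thm:timed}). We do not settle the case without it.

The difficulty lies in the zero entries. Under strict positivity, the ratios
between coordinates stay bounded and can be discretised. In general they are
unbounded, and a coordinate that is negligible now may be the only one to survive
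later. A player may therefore profit from plans whose length has no evident
bound. We obtain a computable bound from a \emph{refinement theorem}
(Theorem~\ref{thm:refine}) for games on additive registers in the style
of~\cite{AR13}. Its proof combines a pumping argument on scales with aiming at a
nearby point, an idea from differential games~\cite{KS88}.

\smallskip\noindent{\bf Organisation of the Paper.}
Sections~\ref{sec:finite} and~\ref{sec:timed} define the games on finite graphs
and on timed automata, and state the main theorems.
Section~\ref{sec:abs} introduces three abstractions.
Section~\ref{sec:strat} states the refinement theorem, which is proved in the
appendices. Section~\ref{sec:solve} proves the main theorems, and
Section~\ref{sec:compl} bounds the running time.

\smallskip\noindent{\bf Notations.}
Let $[d]=\{1,\dots,d\}$. Vectors in $\R^d$ are rows, and are also viewed as
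functions on $[d]$. The indicator vector of $I\subseteq[d]$ is $\one_I$. We write
$\|x\|$ for the maximum norm, to which all Lipschitz constants refer, and
$\|x\|_2$ for the Euclidean norm. For a non-negative matrix $P$ we put
$\|P\|=\|\one_{[d]}P\|$. Inequalities between vectors or matrices are entrywise,
and $\ln 0=-\infty$.

\section{Growth-Rate Games on Finite Graphs}\label{sec:finite}

A game graph is a finite directed graph $(V,E)$, possibly with parallel edges,
in which every vertex has an outgoing edge and belongs to Min or to Max. The
owner of the current vertex chooses the next edge, and this produces an infinite
path $e_1e_2\cdots$. Suppose that each finite prefix of length $n$ has a cost
$c_n$. Min pays $\limsup c_n/n$ and Max receives $\liminf c_n/n$. The
\emph{upper value} $\uval(v)$ is the infimum of what Min can guarantee from $v$,
and the \emph{lower value} $\lval(v)$ is the supremum of what Max can guarantee.
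Always $\lval\le\uval$. If they agree, the game is \emph{determined} and we write
$\val$. A strategy is \emph{$\eps$-optimal} if it guarantees the value up
to~$\eps$.

In an \emph{average-price game} the edges have integer prices, and $c_n$ is the
sum of the first $n$ prices.

\begin{theorem}[\cite{EM79,ZP96}]\label{thm:apg}
Average-price games are determined and have optimal positional strategies. The
values and such strategies can be computed in time polynomial in the size of the
graph and the largest absolute price.
\end{theorem}

In a \emph{growth-rate game} each edge $e$ carries a non-negative rational
$d\times d$ matrix $M_e$, and $c_n=\ln\|M_{e_1}\cdots M_{e_n}\|$.

\begin{theorem}\label{thm:finite}
Growth-rate games on finite graphs are determined. Given such a game, a vertex
$v$ and a rational $\eps>0$, one can decide whether $\val(v)=-\infty$. If it is
not, one can compute a rational within $\eps$ of $\val(v)$ and a finite-memory
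$\eps$-optimal strategy of Min.
\end{theorem}

A single vertex of Min with one loop per matrix gives the logarithm of the lower
spectral radius $\lim_n\min\|M_1\cdots M_n\|^{1/n}$. Two alternating vertices
give a matrix multiplication game.

\begin{corollary}
For finite sets of non-negative rational matrices, the lower spectral radius and
the value of the matrix multiplication game can be computed to any precision.
\end{corollary}

\section{Growth-Rate Games on Timed Automata}\label{sec:timed}

\subsection{Timed Automata}

We use bounded timed automata, as in~\cite{JT09}. There are finite sets of
locations, actions and clocks, with at least one clock. Clocks take values in
$[0,k]$ for an integer $k\ge1$. A \emph{zone} is defined by a conjunction of
comparisons of clocks, or of differences of clocks, with integers. Each location
$\ell$ has an invariant zone. Each action $a$ has a set of clocks that it resets
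and, for each location, an enabling zone and a target location.

A \emph{state} $(\ell,\nu)$ consists of a location and a clock valuation in its
invariant. A \emph{move} $(t,a)$ lets $t\ge0$ time units pass within the
invariant, and then performs the action $a$. The action must be enabled at
$\nu+t$ and must lead to a state.

A growth-rate game $\Gamma$ on a timed automaton assigns each location to Min or
to Max, and specifies:
\begin{itemize}
\item for each location, a rational $d\times d$ \emph{flow matrix} $F_\ell$ whose
off-diagonal entries are non-negative;
\item for each action, a non-negative rational $d\times d$ \emph{jump matrix} $J_a$;
\item for each location, a \emph{dwell time} $\tau_\ell\in\{0,1\}$, with
$\tau_\ell=1$ whenever $F_\ell$ is not diagonal.
\end{itemize}
Moves from $\ell$ must have $t\ge\tau_\ell$. The plant obeys $\dot x=xF_\ell$ in
location $\ell$, and jumps to $xJ_a$ on action $a$. Thus the \emph{price} of the
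move $(t,a)$ from $\ell$ is the non-negative matrix $\exp(tF_\ell)J_a$. We fix an
initial state and assume that a move is available after every finite run from it.

\subsection{Strategies and Value}

A strategy of a player chooses a move after every finite run that ends in one of
the player's locations. If the first $n$ moves have prices $P_1,\dots,P_n$, put
$c_n=\ln\|P_1\cdots P_n\|$. The values $\uval(\Gamma)$ and $\lval(\Gamma)$ at the
initial state are now defined as in Section~\ref{sec:finite}.

For $d=1$ and $F_\ell=J_a=1$, the cost $c_n$ is the elapsed time, and $\Gamma$ is
an average-time game. Arbitrary scalars $F_\ell$ give average-price games with
those price rates. Neither case needs dwell times.

\begin{theorem}\label{thm:timed}
Growth-rate games on timed automata are determined. Given a game $\Gamma$ with a
rational initial state and a rational $\eps>0$, one can decide whether
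$\val(\Gamma)=-\infty$. If it is not, one can compute a rational within $\eps$ of
$\val(\Gamma)$ and an $\eps$-optimal strategy of Min that has finite memory and
reads the clocks with finite precision.
\end{theorem}

A negative value means that Min can force exponential decay of the plant, and a
positive value means that Max can force exponential growth. The theorem decides
which of the two holds whenever the value is not zero.

\section{Abstractions}\label{sec:abs}

\subsection{Region Games}

\begin{proposition}\label{prop:region}
For every game $\Gamma$ on a timed automaton and every rational $\eta>0$, there
is a growth-rate game $G$ on a finite graph, with an initial vertex $v$, such
that
\[
\lval^G(v)-\eta\le\lval(\Gamma)\le\uval(\Gamma)\le\uval^G(v)+\eta .
\]
It is computable if the initial state is rational. Strategies transfer from $G$
to $\Gamma$ with a loss of at most $\eta$.
\end{proposition}

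\begin{proof}
We first compute a constant $C$ such that, for all $\ell$ and all
$t,t'\in[\tau_\ell,k]$,
\begin{equation}\label{eq:loglip}
\exp(t'F_\ell)\le \mathrm{e}^{C|t-t'|}\exp(tF_\ell).
\end{equation}
This is immediate if $F_\ell$ is diagonal. Otherwise $t,t'\ge1$. Write
$F_\ell=X-\alpha\,\mathrm{Id}$ with $X\ge0$. An entry $\varphi(t)$ of $\exp(tX)$
is a power series with non-negative coefficients. Either it is identically zero,
or one of its first $d$ coefficients is positive. In the second case
$0\le\varphi'/\varphi\le\varphi'(k)/\varphi(1)$ on $[1,k]$. This proves
\eqref{eq:loglip}, and also shows that the zero pattern is computable.

Add a clock that is initially zero and is reset by every action. It measures the
current delay, so dwell times become clock constraints. Choose an integer
$g\ge 2C/\eta$, and take the regions of~\cite{AD94} with time unit $1/g$. They
form a time-abstract bisimulation: if one state of a region $R$ can wait until
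region $R''$ and then perform $a$, then so can every state of $R$, and all the
resulting states lie in one region $R'$.

The vertices of $G$ are the regions reached by runs of $\Gamma$, and each such
triple $(R,R'',a)$ is an edge from $R$ to $R'$. Because of the new clock, $R''$
determines the rounded delay $\lfloor gt\rfloor/g$, which is at least
$\tau_\ell$. By \eqref{eq:loglip} we can compute a rational matrix $M$ with
$\mathrm{e}^{-\eta}M\le P\le\mathrm{e}^{\eta}M$ for the price $P$ of every move
represented by the edge. Label the edge with $M$.

A player can follow any strategy for $G$ in $\Gamma$, by choosing a delay into
the prescribed region. The costs $c_n$ of corresponding plays differ by at most
$\eta n$, or are both $-\infty$. \qed
\end{proof}

\subsection{Block Games}\label{sec:block}

Let $G$ be a growth-rate game on a finite graph. We first remove vanishing
products. Let $\mu$ be the least non-zero entry of its matrices, or $1$ if there
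is none. Every payoff, and hence every upper or lower value, is either $-\infty$
or at least $\ln\mu$. Add a new coordinate, which every edge multiplies by
$\mu/2$ and which does not interact with the others. This replaces each payoff
and each value by its maximum with $\ln(\mu/2)$. An approximation within $1/4$ of
the new value reveals whether the old one is $-\infty$. It therefore suffices to
prove Theorem~\ref{thm:finite} for the new game, whose dimension we again
call~$d$.

A \emph{position} is a pair $(v,I)$ with $d\in I\subseteq[d]$. An edge $e$ from
$v$ to $v'$ leads from $(v,I)$ to $(v',I')$, where $I'$ is the support of
$\one_IM_e$. Plays of $G$ start in $(v,[d])$. The \emph{growth} of a path
$r=e_1\cdots e_n$ from $(v,I)$ is
\[
\gamma(r)=\ln\|\one_IM_{e_1}\cdots M_{e_n}\|,
\]
and its length is $|r|=n$. If $c\ge1$ bounds the absolute logarithms of all
non-zero entries, then $-cn\le\gamma(r)\le(c+\ln d)n$. The vector reached after
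$r$ lies between $\mathrm{e}^{-C_r}\one_{I'}$ and $\mathrm{e}^{\gamma(r)}\one_{I'}$,
where $I'$ is its support and $C_r$ is a constant. Hence, if $r'$ starts at the
position where $r$ ends,
\begin{equation}\label{eq:sub}
\gamma(r')-C_r\le\gamma(rr')\le\gamma(r)+\gamma(r').
\end{equation}

\begin{definition}[Block Game]
The average-price game $G_n$ is played like $G$, with the play cut into blocks of
$n$ edges. A vertex records the position at the start of the current block and
the edges played since. The edge that completes a block $r$ has an integer price
in $[\gamma(r),\gamma(r)+2]$. All other edges have price $0$.
\end{definition}

By \eqref{eq:sub}, a positional strategy of Min in $G_n$ is a finite-memory
strategy in $G$ with at least as good a guarantee. The main task is to compute an
$n$ for which little is lost.

\subsection{Register Games}

\begin{definition}[Register Arena]
A \emph{register arena} has a finite set of states and $d$ real registers. Each
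state has a finite non-empty set of \emph{actions}, and each action has a finite
non-empty set of \emph{transitions}. A transition $e$ has a target state, a map
$\pi_e:[d]\to[d]$, and a vector $w_e\in[-1,1]^d$.
\end{definition}

In each \emph{round}, Min chooses an action of the current state, and then Max
chooses one of its transitions. When the game is played with \emph{step}
$\delta>0$, the transition $e$ changes the register vector $x$ into
\[
x\circ\pi_e+\delta w_e ,
\]
and a run of $n$ rounds has \emph{duration} $n\delta$. The step is $1$ unless
stated otherwise. The available choices never depend on the registers.

Registers can be copied but cannot be added to one another. The next lemma, a
finite form of the familiar identity $\sum_j y_j=\inf_p\max_j y_j/p_j$ over
positive probability vectors $p$, lets the two players simulate addition. For
$0<\eta<1$ let $D=\lceil 2d/\eta\rceil$, and let $\mathcal P_\eta$ be the set of
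$p\in\{1/D,2/D,\dots,1\}^d$ with $\sum_jp_j\le1$.

\begin{lemma}\label{lem:sum}
Let $y\in\R^d$ be non-negative with sum $Y>0$. Then $\max_jy_j/p_j\ge Y$ for
every $p\in\mathcal P_\eta$, and $\max_jy_j/p_j\le\mathrm{e}^\eta Y$ for some
$p\in\mathcal P_\eta$.
\end{lemma}

\begin{proof}
The first claim holds because $\sum_j p_j\le1$. For the second, take
$p_j=(\lfloor(D-d)y_j/Y\rfloor+1)/D$. Then $p\in\mathcal P_\eta$ and
$p_j\ge(1-d/D)y_j/Y\ge\mathrm{e}^{-\eta}y_j/Y$. \qed
\end{proof}

\section{Strategies in Register Games}\label{sec:strat}

\begin{definition}[Potential]
A \emph{potential} for a player is a real function $f(s,x)$ of the state and the
registers, $1$-Lipschitz in $x$, such that from every $(s,x)$ the player can
ensure that $f$ does not increase in one round with step $1$.
\end{definition}

The following theorem says that a potential remains useful when the step is made
much smaller. The additive loss depends neither on the step nor on the potential.

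\begin{theorem}[Refinement]\label{thm:refine}
From $m$, $d$ and a rational $\eps\in(0,1)$ one can compute integers $B\ge2$ and
$N=N(m,d,\eps)\ge1$ with the following property. Let $f$ be a potential for
either player in a register arena with at most $m$ states and $d$ registers, and
let $\delta\in\{1,B^{-1},B^{-2},\dots\}$. From every $(s,x)$, the player has a
strategy for step $\delta$ such that every resulting finite run, of duration $t$
and ending in $(s',x')$, satisfies
\[
f(s',x')\le f(s,x)+\eps t+N .
\]
\end{theorem}

We apply the theorem to Max. It turns a gain over a fixed horizon into a
proportional gain over arbitrarily long horizons. Call a state $s$ \emph{bounded}
if, from $(s,0)$, Min has a strategy that keeps all registers below some constant
forever. No bound on that constant is assumed.

\begin{proposition}\label{prop:horizon}
Let $s$ be a bounded state of an arena with at most $m$ states and $d$ registers,
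and let $N=N(m+1,d+1,\eps)$. For every $n$, Min can ensure from $(s,0)$ that all
registers are at most $2\eps n+2N$ after $n$ rounds.
\end{proposition}

\begin{proof}
Add a sink $\bot$, and add to every action a transition to $\bot$. These
transitions, and the loop at $\bot$, leave the registers unchanged. Let
$U_i(s,x)$ be the value of the $i$-round game in this arena in which Min pays the
largest final register. The function $U_i$ is $1$-Lipschitz in $x$. Also
$U_1\le U_0+1$, and so $U_{i+1}\le U_i+1$ by induction. It suffices to bound
$U_n(s,0)$.

Add one more register $\tau$. The original transitions increase it by the step,
and the new ones leave it unchanged. Define
\[
h(s,x,\tau)=\max_{i\ge0}\big(U_i(s,x)-\max(0,i+\tau-n)\big).
\]
The maximum exists because the terms are non-increasing once $i\ge n-\tau$. The
function $h$ is $2$-Lipschitz in $(x,\tau)$. Max can keep $h$ from decreasing in
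one round. If the maximum is attained at some $i\ge1$, he plays optimally for
$U_i$. If it is attained at $0$, he moves to $\bot$. Thus $-h/2$ is a potential
for Max.

Play from $(s,0,0)$ with step $\delta=B^{-l}$ for duration $n$. By
Theorem~\ref{thm:refine}, Max can ensure that at the end
$h\ge U_n(s,0)-2\eps n-2N$. At that moment the state is $\bot$ or $\tau=n$, and
in both cases $h\le\max_i x_i$. On the other hand, if Min can keep the registers
below $C$ with step $1$, then the same strategy keeps them below $\delta C$ with
step $\delta$. Hence $U_n(s,0)\le2\eps n+2N+\delta C$. Let $l\to\infty$. \qed
\end{proof}

\section{Solving Growth-Rate Games}\label{sec:solve}

Let $G$ be a game on a finite graph, prepared as in Section~\ref{sec:block}.

\subsection{Determinacy on Finite Graphs}

For $\theta\in\R$, a position is \emph{$\theta$-bounded} if Min has a strategy
from it under which $\gamma(r)-\theta|r|$ is bounded above over all finite
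paths~$r$.

\begin{lemma}\label{lem:dich}
If a position is not $\theta$-bounded, then Max can ensure from it that the lower
limit of $\gamma(r)/|r|$ along the play is at least $\theta$. Consequently $G$ is
determined, and $(v,[d])$ is $\theta$-bounded for every $\theta>\val(v)$.
\end{lemma}

\begin{proof}
Call a non-empty path $r$ \emph{cheap} if $\gamma(r)\le\theta|r|$. Let $Y_0$ be
the set of all positions. Let $Y_{i+1}$ consist of the positions in $Y_i$ from
which Min can force a cheap path that ends in $Y_i$. The sequence stabilises at a
set $Y$. From $Y$, Min can force a cheap path back to $Y$, and by K\"onig's lemma
its length is bounded. Repeating this and using \eqref{eq:sub} shows that every
position in $Y$ is $\theta$-bounded.

From a position in $Y_i\setminus Y_{i+1}$, determinacy of reachability games
gives Max a strategy under which every cheap path ends outside $Y_i$. He follows
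it, and if a cheap path is completed he restarts from the new position, whose
index is smaller. After the last restart no prefix is cheap. The left inequality
in \eqref{eq:sub} now gives the first claim.

If $\theta>\lval(v)$, it follows that $(v,[d])$ is $\theta$-bounded, and so
$\uval(v)\le\theta$. \qed
\end{proof}

\subsection{Reduction to Block Games}

\begin{theorem}\label{thm:block}
From $G$ and a rational $\eps\in(0,1)$ one can compute $n$ such that
$\val^G(v)\le\val^{G_n}(v)\le\val^G(v)+\eps$ for every vertex $v$.
\end{theorem}

\begin{proof}
The first inequality was noted in Section~\ref{sec:block}. For the second, put
$\eta=\eps/5$, take $D$ as in Lemma~\ref{lem:sum}, and compute integers
\[
W\ge2c+\ln d+\ln D+2,\qquad N=N(2^d|V|+1,\,d+1,\,\eta/W),\qquad
n\ge(2WN+2)/\eta .
\]

Let $\theta=\val^G(v)+\eta$. This number is used only in the analysis. Let $Z$ be
the set of $\theta$-bounded positions, which contains $(v,[d])$ by
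Lemma~\ref{lem:dich}. By the left inequality in \eqref{eq:sub}, a strategy that
witnesses $\theta$-boundedness visits only positions in $Z$. So Max cannot leave
$Z$, and all positions of $Z$ remain $\theta$-bounded when Min is forbidden to
leave it.

We define a register arena whose states are the positions in $Z$. A round from a
position with support $I$ has two parts.
\begin{enumerate}
\item Min announces a vector $p^{e,i}\in\mathcal P_\eta$ for every edge $e$ and
every $i\in[d]$. If she owns the position, she also chooses an edge $e$ that
stays in $Z$.
\item If Max owns the position, he chooses the edge $e$. Let $I'$ be the new
support. For each $i\in I'$ he chooses some $j\in I$ with $M_e(j,i)>0$, and the
registers $y$ are updated by
\[
y'_i=y_j+\big(\ln M_e(j,i)-\ln p^{e,i}_j-\theta-\eta\big)/W .
\]
Registers outside $I'$ receive the same value as register $d$.
\end{enumerate}
Since $|\theta|\le c+\ln d+1$, all increments lie in $[-1,1]$.

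Start at any position of $Z$, with support $I$ and with $y=0$. After $t$ rounds
along the edges $e_1,\dots,e_t$, let $x=\one_IM_{e_1}\cdots M_{e_t}$. The next
vector has entries $x'_i=\sum_jx_jM_e(j,i)$. Apply Lemma~\ref{lem:sum} to these
sums. By induction on $t$, for all $i$ in the support of $x$:
\begin{itemize}
\item by her announcements, Min can maintain $Wy_i\le\ln x_i-\theta t$;
\item by choosing $j$ to maximise $x_jM_e(j,i)/p^{e,i}_j$, Max maintains
$Wy_i\ge\ln x_i-(\theta+\eta)t$.
\end{itemize}

The first fact shows that every state of the register arena is bounded. By
Proposition~\ref{prop:horizon}, Min can ensure that all registers are at most
$2\eta n/W+2N$ after $n$ rounds. She can use this strategy in $G$, by imagining
that Max chooses the indices $j$ as in the second fact. The resulting block $r$
ends in $Z$ and satisfies
\[
\gamma(r)+2\le(\theta+3\eta)n+2WN+2\le(\theta+4\eta)n .
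\]
Playing every block in this way, she guarantees $\theta+4\eta=\val^G(v)+\eps$ in
$G_n$. \qed
\end{proof}

Theorem~\ref{thm:finite} follows from Lemma~\ref{lem:dich},
Theorem~\ref{thm:block} and Theorem~\ref{thm:apg}.

\subsection{Games on Timed Automata}

By Proposition~\ref{prop:region} and Theorem~\ref{thm:finite}, either both values
of $\Gamma$ are $-\infty$, or they differ by at most $2\eta$ for every $\eta>0$.
So $\Gamma$ is determined. Solving the region game with precision $\eta=\eps/3$
gives the required approximation, and a strategy that loses at most $3\eta$ and
reads only regions. This proves Theorem~\ref{thm:timed}.

Growth can also be measured per time unit, by dividing $c_n$ by the elapsed time
instead of by $n$.

\begin{corollary}
If all dwell times are $1$, then the game with growth measured per time unit is
determined, and from a rational initial state its value can be computed to any
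precision.
\end{corollary}

\begin{proof}
For rational $\theta$, let $\lambda(\theta)$ be the value per move after
replacing each $F_\ell$ by $F_\ell-\theta\,\mathrm{Id}$. This subtracts $\theta$
times the elapsed time from $c_n$, and that time lies in $[n,kn]$. If
$\lambda(0)=-\infty$, then the value per time unit is also $-\infty$. Otherwise
$\lambda$ is $k$-Lipschitz and decreases at rate at least $1$, so for any
$\eta>0$ a search finds $\theta$ with $|\lambda(\theta)|\le\eta$. The
$\eta$-optimal strategies for this $\theta$ guarantee at most $\theta+2\eta$ per
time unit for Min, and at least $\theta-2\eta$ for Max. \qed
\end{proof}

\section{Complexity}\label{sec:compl}

\begin{theorem}
The algorithms of Theorems~\ref{thm:finite} and~\ref{thm:timed} run in elementary
time.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{thm:refine} has $d$ inductive steps. Each divides the
tolerance by at most $201$. By \eqref{eq:const} below, each also raises
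$\max(B,N)$ to a power that is at most triply exponential in a polynomial of
$d+\log m+\log(1/\eps)$. So $N$ is at most fourfold exponential in such a
polynomial. The game $G_n$ has size exponential in $n$, and
Theorem~\ref{thm:apg} applies to it. For timed automata, the constant $C$ in
\eqref{eq:loglip}, and hence the size of the region game, is at most doubly
exponential in the input size. \qed
\end{proof}

We do not claim that this bound is tight, and the algorithm is not meant to be
practical.

\appendix

\section{Proof of Theorem~\ref{thm:refine}}

The notation of the appendices is independent of that used for matrix games. Fix
the arena, the player and the potential $f$. Since the available choices do not
depend on the registers, the player may follow a strategy designed for another
initial vector and another step. We call the run seen by that strategy a
\emph{shadow run}. It has the same transitions as the actual run.

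\paragraph{The induction.}
The \emph{ancestor map} of a run with transitions $e_1,\dots,e_n$ is
$\Pi=\pi_{e_1}\circ\dots\circ\pi_{e_n}$. If the run has duration $t$, it takes
$x$ to a vector within $t$ of $x\circ\Pi$. The \emph{rank} of the run is the size
of the image of $\Pi$. It is $d$ for the empty run, and it cannot increase as the
run is extended. A run is \emph{$j$-wide} if all its proper prefixes have rank at
least $j$.

We prove by downward induction on $j$ that the theorem holds when its conclusion
is restricted to $j$-wide runs. For $j=d+1$ only the empty run is concerned, and
$B=2$, $N=1$ will do. The case $j=1$ is the theorem.

Let $j\le d$ and $\eta=1/\lceil200/\eps\rceil$. Let $B_0$ and $N_0$ be the
constants for $j+1$ and tolerance $\eta$. We call the corresponding strategies
\emph{inductive}. Let $B_1$ be the least power of $B_0$ that is at least
$N_0/\eta$; in particular $B_1\ge1/\eta\ge200$. Put
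\begin{equation}\label{eq:const}
\begin{gathered}
M=md^d,\qquad H=(72/\eta+1)^{M(144/\eta+1)^d},\qquad
L=B_1^{(M^2+1)(H+2)}/\eta,\\
\kappa=\eta^2/(100L),\qquad\Lambda=2d/\kappa,\qquad B=B_1^{H!},\qquad N=4\Lambda .
\end{gathered}
\end{equation}
Note that $N_0\le\eta L$. For $\delta=1$ the player simply follows the potential,
so assume that $\delta<1$.

\paragraph{Colours.}
A \emph{coloured state} is a pair $q=(s,c)$ with $c:[d]\to[j]$. A transition $e$
changes $c$ into $c\circ\pi_e$. We call $q$ \emph{full} if $c$ is onto. There are
at most $M$ coloured states.

For $\sigma\in\R^j$, the \emph{translate} $x+\sigma$ means $x+\sigma\circ c$,
where $c$ is the current colouring. Translation commutes with transitions. At a
full state, the \emph{spread} of $x$ is $|x|=\min_\sigma\|x+\sigma\|$. A run of
duration $t$ from $x$ to $x'$ has $\|x'\|\le\|x\|+t$. If both its ends are full,
then
\begin{equation}\label{eq:spread}
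|x'|\le|x|+t,\qquad\text{and}\qquad|x'|\le t\ \text{ if the run has rank at most }j .
\end{equation}
For the second claim, note that different colours have different ancestors. With
$j$ colours and at most $j$ ancestors, $x\circ\Pi$ is constant on each colour.

For every coloured state define
\[
F(q,x)=\min_{\sigma\in\R^j}\Big(f(s,x+\sigma)+\frac{\|\sigma\|_2^2}{2\Lambda}\Big).
\]
This function is $1$-Lipschitz in $x$, and $f-\Lambda/2\le F\le f$.

\begin{lemma}\label{lem:episode}
Let $q_0$ be full and $|x_0|\le L$. From $(q_0,x_0)$, with step $\delta$, the
player can play a finite non-empty run, called an \emph{episode}, which is cut
short if a colour disappears and which has the following properties.
\begin{enumerate}
\item[(a)] Throughout the episode, including its end, $f\le F(q_0,x_0)+2\Lambda$.
\item[(b)] If it ends at a full state after duration $T$, then at the end
$F\le F(q_0,x_0)+161\eta T-N_0$.
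\end{enumerate}
\end{lemma}

\paragraph{The inductive step.}
The player first follows an inductive strategy until the rank is at most $j$.
Up to and including that moment, $f$ rises by at most $\eta t+N_0$ in duration
$t$. If the rank is now below $j$, no extension is $j$-wide and we are done.
Otherwise colour the registers by their $j$ ancestors. It remains to treat runs
up to and including the first round in which a colour disappears.

The player now proceeds in \emph{phases}. At the start $(q,x)$ of a phase, let
$\sigma$ attain the minimum in $F(q,x)$. The player follows an inductive strategy
for the shadow run from $x+\sigma$ with step $\delta$. Using the same $\sigma$ in
the definition of $F$ shows that $F$ rises by at most $\eta t+N_0$ in duration
$t$. This continues until the phase has rank at most $j$ or duration $L$.
\begin{itemize}
\item If its rank is at most $j$, then the spread is at most $L$ by
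\eqref{eq:spread}, and the player completes the phase with an episode.
\item Otherwise the phase ends with duration $L$, and $F$ has risen by at most
$2\eta L$.
\end{itemize}
In both cases a completed phase is non-empty, and it raises $F$ by at most
$161\eta$ times its duration. Within a phase, $f$ exceeds the initial value of
$F$ by at most $\eta L+N_0+2\Lambda\le3\Lambda$. Altogether, a $j$-wide run of
duration $t$ raises $f$ by at most $161\eta t+N_0+3\Lambda\le\eps t+N$. \qed

\section{Proof of Lemma~\ref{lem:episode}}

We replace $f$ by a function that is linear along translations. We then find two
scales of the spread at which this function has nearly the same shape. Repeating
the range between these scales bridges the gap between step $\delta$ and
step~$1$.

\paragraph{Step 1: linearisation.}
Write $q_0=(s_0,c_0)$ and $x_0=u_0+\alpha$, with $\alpha\in\R^j$ and
$\|u_0\|\le L$. We describe the actual vector $x$ by $u=x-\alpha$. Let $\sigma_0$
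attain the minimum in $F(q_0,x_0)$, and put $p=-\sigma_0/\Lambda$. For $q=(s,c)$
define
\begin{align*}
g(q,z)&=f(s,z+\alpha+\sigma_0)-f(s_0,x_0+\sigma_0),\\
G(q,u)&=F(q,u+\alpha)-F(q_0,x_0)
=\min_\sigma\Big(g(q,u+\sigma)-p\cdot\sigma+\frac{\|\sigma\|_2^2}{2\Lambda}\Big).
\end{align*}
Both functions are $1$-Lipschitz and vanish at $(q_0,u_0)$. As $g$ is a translate
of $f$, the potential property and the inductive strategies apply to $g$. From
$G(q_0,u_0)=0$ we get $p\cdot\sigma\le\|\sigma\|+\|\sigma\|_2^2/(2\Lambda)$ for
all $\sigma$. Scaling $\sigma$ towards $0$ gives $|p\cdot\sigma|\le\|\sigma\|$.
In particular $\|\sigma_0\|\le\Lambda$.

For full $q$ define
\[
w(q,v)=\min_\sigma\big(g(q,v+\sigma)-p\cdot\sigma+\kappa\|v+\sigma\|^2\big).
\]
If $\sigma$ attains this minimum, call $z=v+\sigma$ an \emph{anchor} of $v$.
Since $q$ is full, $\|\sigma\|\le\|z\|+\|v\|$. We have
\begin{gather}
w(q,v+\sigma')=w(q,v)+p\cdot\sigma'\quad\text{for all }\sigma',\qquad
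w(q_0,u_0)\le\kappa L^2\le\eta L,\label{eq:equi}\\
G(q,v)+\tfrac\kappa2\|z\|^2\le w(q,v)+\tfrac\kappa2\|v\|^2 .\label{eq:Gw}
\end{gather}
Here \eqref{eq:equi} is immediate, and \eqref{eq:Gw} follows from
$\|\sigma\|_2^2/(2\Lambda)\le\frac\kappa2(\|z\|^2+\|v\|^2)$.

Moreover, $w(q,\cdot)$ is $9$-Lipschitz on the ball $\|v\|\le1/\kappa$, which
contains the ball of radius $3L$. Indeed, comparison with $\sigma=0$ gives
$\kappa(\|z\|^2-\|v\|^2)\le2(\|z\|+\|v\|)$, so $\kappa\|z\|\le3$. Using the same
$\sigma$ at a point $v+\xi$ of the ball gives
\[
w(q,v+\xi)-w(q,v)\le\|\xi\|+\kappa(2\|z\|+\|\xi\|)\|\xi\|\le9\|\xi\| .
\]

\paragraph{Step 2: a repeated scale.}
Put $b(q)=w(q,0)$, and for $K>0$ put
\[
w_K(q,u)=K\big(w(q,u/K)-b(q)\big).
\]
Each $w_K$ satisfies the translation identity in \eqref{eq:equi}.

There are at most $M^2$ numbers $|b(q)-b(q')|$. So for some $a\in\{0,\dots,M^2\}$,
none of them lies in $(B_1^{a(H+2)},B_1^{(a+1)(H+2)}]$. Consider the $H+1$ scales
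$r=B_1^{a(H+2)+i}$ with $1\le i\le H+1$. For each of them, the functions
$w_{1/r}(q,\cdot)$ are $9$-Lipschitz on $[-2,2]^d$ and vanish at $0$. Record
their values on a grid of mesh $\eta/36$, rounded down to multiples of $\eta/2$.
There are at most $H$ possible records. Hence two scales $r<\rho r$ have the same
record, and their functions differ by at most $\eta$ on $[-2,2]^d$. Rescaling and
translating, we get for all $K>0$ and all full $q$
\begin{equation}\label{eq:match}
|w_K(q,u)-w_{\rho K}(q,u)|\le\eta\rho Kr\qquad\text{whenever }|u|\le2\rho Kr .
\end{equation}
By construction, $\rho\ge200$, $N_0\le\eta r$ and $\rho r\le\eta L$. The ratio
$\rho$ is $B_1^i$ for some $i\le H$, so $\delta$ is a negative power of $\rho$.
Finally, for all full $q$ and $q'$,
\begin{equation}\label{eq:gap}
|b(q)-b(q')|\le\eta r\qquad\text{or}\qquad|b(q)-b(q')|>200\rho r .
\end{equation}

\paragraph{Step 3: a function adapted to step $\delta$.}
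The first alternative in \eqref{eq:gap} is an equivalence relation. Let
$\beta(q)$ be the least value of $b$ on the class of $q$, and put
$\tilde b=\beta+\delta(b-\beta)$. Then $|\tilde b-b|\le\eta r$.

Let $K(u)$ be the largest $K\in\{\delta,\rho\delta,\rho^2\delta,\dots,1\}$ with
$Kr\le|u|$, or $\delta$ if there is none. Note that $K(u)<1$ implies
$|u|<\rho K(u)r$. Define
\[
\Phi(q,u)=\tilde b(q)+w_{K(u)}(q,u).
\]
Then
\begin{equation}\label{eq:Phi}
|\Phi(q,u)-w(q,u)|\le19r\le19\eta L .
\end{equation}
To see this, recall that $w=b+w_1$. If $|u|\ge r$, then $K(u)=1$. Otherwise
translate $u$ so that $\|u\|<r$; then $|w_1|$ and $|w_{K(u)}|$ are both at most
$9r$.

\paragraph{Step 4: the strategy.}
The episode consists of \emph{legs}. It ends when a colour disappears, or after
the first leg at whose end $G\le-L$ or the total duration $T$ is at least $L$.
So every leg starts at a pair $(q,u)$ with $\|u\|\le2L$ and $G(q,u)>-L$.

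At that pair put $K=K(u)$, and let $y$ be a translate of $u$ with $\|y\|=|u|$.
Put $v=y/K$, and let $z=v+\sigma$ be an anchor of $v$. We have $\|v\|\le2L$, and
$\|v\|<\rho r$ if $K<1$. The player follows a shadow run for $g$ from $z$ with
step $\delta/K$, which is a non-positive power of $B_0$.
\begin{itemize}
\item If $|u|<\delta r$, the leg is \emph{short}. The shadow step is $1$, and the
player plays one round in which $g$ does not increase. Put $\lambda=0$.
\item Otherwise the leg is \emph{long}, and we put $\lambda=|u|\ge Kr$. The
player follows an inductive strategy until the leg has rank at most $j$ or actual
duration at least $\lambda/4$. The leg is non-empty, because $|u|>0$ implies
$j<d$. Its duration is at most $\lambda/4+\delta\le\lambda/2$.
\end{itemize}
Let $t$ be the actual duration of the leg. Its shadow duration $t/K$ is at most
$L$, and at most $\rho r$ if $K<1$. Consequently $T\le2L$ and $\|u\|\le3L$
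throughout the episode. Primes will denote values at the end of the leg. In a
long leg $N_0\le\eta r\le\eta\lambda/K$, so in both cases
\begin{equation}\label{eq:shadow}
g(q',z')\le g(q,z)+\eta(t+\lambda)/K .
\end{equation}
The same bound holds at every moment of the leg.

\paragraph{Step 5: the invariant.}
We show by induction that
\begin{equation}\label{eq:inv}
w(q,u)\le159\eta L
\end{equation}
at the start of the episode and after every leg that ends at a full state. It
holds initially by \eqref{eq:equi}. Suppose that it holds at the start of a leg.
Since $\|u-v\|\le4L$, we get $w(q,v)\le37L$ and $G(q,v)>-5L$. Now \eqref{eq:Gw}
gives $\frac\kappa2\|z\|^2\le43L$, and hence
\begin{equation}\label{eq:anchor}
\kappa\|z\|\le\eta .
\end{equation}

Assume that the leg ends at a full state. Let $v'=z'-\sigma$; this is the result
of playing the leg from $v$ with step $\delta/K$. By \eqref{eq:anchor},
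\[
\kappa(\|z'\|^2-\|z\|^2)\le\kappa(2\|z\|+t/K)\,t/K\le3\eta t/K .
\]
Use $\sigma$ in the definition of $w(q',v')$, and apply \eqref{eq:shadow}. This
gives
\begin{equation}\label{eq:leg0}
K\big(w(q',v')-w(q,v)\big)\le4\eta t+\eta\lambda .
\end{equation}
The vectors $u$ and $u'$ are translates of $Kv$ and $Kv'$ by the same element of
$\R^j$. With $\Delta=b(q')-b(q)$, inequality \eqref{eq:leg0} therefore reads
\begin{equation}\label{eq:leg}
K\Delta+w_K(q',u')-w_K(q,u)\le4\eta t+\eta\lambda .
\end{equation}
Two more estimates turn this into a bound on the change of $\Phi$.

\emph{First estimate: $\tilde b(q')-\tilde b(q)\le K\Delta+2\eta\lambda$.}
If $K=1$, then the leg is long and $\lambda\ge r$, so this follows from
$|\tilde b-b|\le\eta r$. If $K<1$, then \eqref{eq:gap} leaves three cases.
\begin{itemize}
\item If $|\Delta|\le\eta r$, the left side is $\delta\Delta$. In a short leg
this equals $K\Delta$. In a long leg it differs from $K\Delta$ by at most
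$K\eta r\le\eta\lambda$.
\item If $\Delta<-200\rho r$, the left side is at most
$\Delta+2\eta r\le\Delta/2\le K\Delta$.
\item The case $\Delta>200\rho r$ cannot occur. Indeed $\|v\|$, $t/K$ and
$\lambda/K$ are at most $\rho r$, and $\|v'\|\le2\rho r$. So \eqref{eq:leg0} and
the Lipschitz bound give $\Delta\le5\eta\rho r+27\rho r$.
\end{itemize}

\emph{Second estimate: $|w_{K(u')}(q',u')-w_K(q',u')|\le2\eta\lambda$.}
In a short leg, $|u'|<\delta r+\delta<\rho\delta r$, so $K(u')=K$. In a long leg,
$|u'|\le3\lambda/2$, and there are two cases besides $K(u')=K$.
\begin{itemize}
\item If $K(u')>K$, then $\lambda<\rho Kr$. So $|u'|<2\rho Kr$ and
$K(u')=\rho K$. By \eqref{eq:match} the difference is at most
$\eta\rho Kr\le\eta|u'|\le2\eta\lambda$.
\item If $K(u')<K$, then \eqref{eq:match} applies to $u'$ at each of the factors
$K(u'),\rho K(u'),\dots,K/\rho$. The errors form a geometric series with sum at
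most $2\eta Kr\le2\eta\lambda$.
\end{itemize}

Adding the two estimates to \eqref{eq:leg} shows that $\Phi$ rises by at most
$4\eta t+5\eta\lambda$ during the leg. Put $P=2t+|u|-|u'|$. By
\eqref{eq:spread}, $P\ge t$. Also $P\ge\lambda/4$, because a long leg ends with
$t\ge\lambda/4$ or, by \eqref{eq:spread} again, with $|u'|\le t$. Thus $\Phi$
rises by at most $24\eta P$.

The quantities $P$ of the legs played so far telescope, and their sum is at most
$2T+|u_0|\le5L$. By \eqref{eq:equi} and \eqref{eq:Phi},
\[
w(q',u')\le\eta L+38\eta L+120\eta L=159\eta L .
\]
This proves \eqref{eq:inv}.

\paragraph{Step 6: conclusion.}
Suppose that the episode ends at a full state. If $G\le-L$ there, then (b)
follows from $N_0\le L$. Otherwise $T\ge L$, and \eqref{eq:Gw} and
\eqref{eq:inv} give
\[
G\le159\eta L+\tfrac\kappa2(3L)^2\le160\eta L\le161\eta T-N_0 .
\]
This proves (b).

For (a), consider any moment of a leg, possibly one at which a colour has just
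disappeared, and now use primes for that moment. Inequality \eqref{eq:anchor}
holds for this leg, so $\|z\|\le\eta/\kappa\le\Lambda/400$. The definition of $w$
gives
\[
g(q,z)\le w(q,v)+\|z\|+\|v\|\le39L+\Lambda/400 ,
\]
and then \eqref{eq:shadow} gives $g(q',z')\le40L+\Lambda/400$. The actual vector
$u'+\alpha$ is within $4L+\Lambda/400+\Lambda$ of the vector
$z'+\alpha+\sigma_0$. Since $f$ is $1$-Lipschitz and
$f(s_0,x_0+\sigma_0)\le F(q_0,x_0)$, the actual value of $f$ is at most
\[
F(q_0,x_0)+44L+\Lambda/200+\Lambda\le F(q_0,x_0)+2\Lambda .
\]
This proves (a). \qed

\end{document}
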